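# Shintani lifting of Weil representations for all connected groups and all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weil representations are known to be compatible with Shintani lifting for symplectic groups in odd characteristic, and for unitary groups in odd degree. We treat an arbitrary connected linear algebraic group with a normal Heisenberg subgroup, in every characteristic and degree. If Frobenius-invariant Weil representations exist over infinitely many extension fields, then they exist over all of them and can be chosen to satisfy all Shintani identities. This is automatic when the quotient by the Heisenberg subgroup is reductive, and it always holds after passing to an extension by a connected unipotent group. Applications include unitary groups in even degree, classical groups over finite local rings, and the projective Weil representation in characteristic two.

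## 1. Introduction

### 1.1. Shintani systems

Let $q$ be a power of a prime $p$, and let $k=\overline{\mathbb F}_q$. A *connected group* is a connected linear algebraic group over $\mathbb F_q$, identified with its $k$-points, with Frobenius $F$. We work up to perfection, so morphisms may involve $p$-th roots. This changes neither points nor étale coverings.

Write $G_m=G^{F^m}$. Let $\Gamma_m=\langle\sigma\rangle$ be cyclic of order $m$, with $\sigma$ acting on $G_m$ as $F$. For commutative $G$, let $N_m:G_m\to G_1$ be the usual norm, which is surjective.

Let $g\in G_m$ and $i\in\mathbb Z$. Put $d=\gcd(m,i)$, and let $t$ be an integer with $ti\equiv d\pmod m$. Gyoja's norm [Gy] is the conjugacy class in $G_d$ of
$$
\mathrm N_{i,t}(g\sigma^i)=\alpha\,(g\sigma^i)^{m/d}\alpha^{-1},
\qquad\text{where }\alpha^{-1}F^d(\alpha)=(g\sigma^i)^t\sigma^{-it}.
$$

A *family* on $G$ is a sequence $\chi=(\chi_m)_{m\ge1}$ of complex characters of the groups $G_m\rtimes\Gamma_m$. It is a *Shintani system*, or just a *system*, if
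$$
\chi_m(g\sigma^i)=\chi_d\bigl(\mathrm N_{i,t}(g\sigma^i)\bigr)
\qquad\text{for all } m,i,t,g. \tag{1}
$$

### 1.2. Previous results

To my knowledge, the best previous results on (1) for Weil representations are these.

* Henniart and Wang [HW, Theorem 4.1] prove (1) for the Heisenberg–Weil representations of $\mathrm{Sp}_{2n}$ with $q$ odd, and deduce it for $\mathrm{GSp}_{2n}$. They announce that their method also applies to general linear and unitary groups.
* Imai and Tsushima [IT, Theorem 7.1] prove (1) for the Heisenberg–Weil representations of unitary groups, for every $q$ and **odd** $m$.

Weil representations have also been constructed in other settings, without Shintani identities. These include the projective representations in characteristic two of Gurevich–Hadani [GH] and Genestier–Lysenko [GL], and Takaya's characteristic-free representations for Yu's construction [Ta].

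### 1.3. New results

Let $\mathbb W$ denote Witt vectors, $\mathbb W_r$ those of length $r$, and $[a]$ the Teichmüller lift. Fix $r\geq 1$ and a character $\psi$ of $\mathbb W_r(\mathbb F_q)$ that is nontrivial on $p^{r-1}\mathbb W_r(\mathbb F_q)$. Put $\psi_m=\psi\circ N_m$.

A *Heisenberg group* is a central extension of connected groups
$$1\to Z\to H\to V\to1$$
such that:

* $Z=\mathbb W_r$;
* $V=V_1\otimes_{\mathbb W(\mathbb F_q)}\mathbb W(k)$ for a finite $\mathbb W_r(\mathbb F_q)$-module $V_1$;
* the commutator pairing $\langle\ ,\ \rangle:V\times V\to Z$ is $\mathbb W(k)$-bilinear and perfect.

The classical case is $r=1$. By the Stone–von Neumann theorem, $H_m$ has a unique irreducible character $\eta_m$ with central character $\psi_m$. Its degree is $|V_m|^{1/2}$.

For example, let $\beta$ be a $\mathbb W_r(\mathbb F_q)$-valued bilinear form on $V_1$ such that $\beta(v,w)-\beta(w,v)$ is perfect. Then $H_\beta=V\times Z$ is a Heisenberg group under
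$$(v,z)(v',z')=(v+v',\,z+z'+\beta(v,v')).$$

**Let $G$ be any connected group containing a Heisenberg group $H$ as a closed normal subgroup, with $Z$ central in $G$.** We call $H$ a *Heisenberg subgroup* of $G$. We do not assume that $G\to G/H$ splits. The action of $G$ on $V$ preserves the perfect pairing, so it is $\mathbb W(k)$-linear.

A *Weil system* on $G$ is a Shintani system with $\chi_m|_{H_m}=\eta_m$ for all $m$.

Call a character of $G_m$ *normalized* if its determinant has $p$-power order. A character of $p$-power degree becomes normalized after twisting by a unique linear character of order prime to $p$. A family is normalized if every $\chi_m|_{G_m}$ is.

**Theorem A (criterion).** *The group $G$ has a Weil system if and only if $\eta_m$ extends to $G_m\rtimes\Gamma_m$ for infinitely many $m$.*

*More precisely, there is $m_0$ such that, for $m\ge m_0$, every normalized $\sigma$-invariant extension of $\eta_m$ to $G_m$ equals $\chi_m|_{G_m}$ for a normalized Weil system $\chi$.*

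**Theorem B (existence).** *For every $q$, a normalized Weil system exists in each of the following cases.*

*(a) $G/H$ is reductive. In this case it is unique.*

*(b) $G=H_\beta\rtimes J$, where $J$ is any connected group acting linearly on $V$ and preserving $\beta$, and $g(v,z)=(gv,z)$.*

A *unipotent cover* is a surjective homomorphism of connected groups with connected unipotent kernel.

**Theorem C (general case).** *There is always a unipotent cover $\overline G{}'\to G/H$ such that $G\times_{G/H}\overline G{}'$, with Heisenberg subgroup $H\times1$, has a normalized Weil system.*

Thus one algebraic group linearizes the projective Weil representations over all the fields $\mathbb F_{q^m}$ at once, compatibly with Shintani lifting. The cover cannot be omitted in general (§8).

The following special case removes the parity hypothesis from [IT].

**Corollary D.** *Let $\mathbf{HU}=\mathbf H\rtimes\mathbf U$ be the Heisenberg–unitary group of an $n$-dimensional nondegenerate hermitian space over $\mathbb F_{q^2}$, with $q$ arbitrary. It has a Weil system $\xi$ with*
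$$
\xi_m(g)=\begin{cases}
(-1)^n(-q^m)^{\dim\ker(g-1)},& m\text{ odd},\ g\in\mathbf U_m=\mathrm U_n(q^m),\\
q^{m\dim\ker(g-1)},& m\text{ even},\ g\in\mathbf U_m\cong\mathrm{GL}_n(q^m).
\end{cases}
$$
*Kernels are taken in the natural $n$-dimensional modules.*

These are Gérardin's Heisenberg–Weil characters [Gé]. The proofs below do not use the main theorems of [HW] or [IT].

### 1.4. Standard facts

We use Lang's theorem freely. If $U$ is the unipotent radical of an $F$-stable Borel subgroup of $G$, then $U_m$ is a Sylow $p$-subgroup of $G_m$.

Let $\eta$ be an invariant irreducible character of a normal subgroup $N$ of a finite group $X$. We use the following facts [Is, 6.17, 8.16, 11.22, 11.31].

* Two extensions of $\eta$ to $X$ differ by a linear character of $X/N$.
* An extension exists if $X/N$ is cyclic.
* An extension exists if $N$ is a $p$-group and $\eta$ extends to a Sylow $p$-subgroup of $X$.

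Also, an extension of $\eta$ does not vanish identically on any coset of $N$, because the operators of $N$ span the full matrix algebra.

## 2. Commuting pairs

We first rewrite (1) as invariance under $\mathrm{SL}_2(\mathbb Z)$. Describing Shintani descent by commuting pairs is standard; see for example [De].

Form the abstract group $G\rtimes\langle F\rangle$, with $\langle F\rangle$ infinite cyclic, and put $\deg(gF^i)=i$. A *pair* is an ordered pair $(x,y)$ of commuting elements with $m=\deg x>0$.

By Lang's theorem there is $a\in G$ with $axa^{-1}=F^m$, unique up to left multiplication by $G_m$. Then $aya^{-1}=gF^i$ with $g\in G_m$. For a family $\chi$, put
$$\chi(x,y)=\chi_m(g\sigma^i).$$
This is invariant under $G$-conjugation, and $\chi(x,\cdot)$ is a character of the centralizer of $x$.

The *orbit* of $(x,y)$ is the set of pairs $(x^ay^b,x^cy^e)$ with $ae-bc=1$. It is *unipotent* if $\langle x,y\rangle\cap G$ is a $p$-group.

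**Lemma 2.1.** *Every orbit is conjugate to the orbit of a pair $(F^d,g)$ with $g\in G_d$. A family is a system if and only if it is constant on every orbit.*

*Proof.* Let $(x,y)=(F^m,gF^i)$ and $d=\gcd(m,i)$. The pairs $(x',y')$ in its orbit with $\deg y'=0$ are exactly
$$
x'=x^{(d-ti)/m}y^t,\qquad y'=x^{-i/d}y^{m/d},\qquad ti\equiv d\pmod m.
$$
With $\alpha$ as in §1.1, we have $\alpha x'\alpha^{-1}=F^d$ and $\alpha y'\alpha^{-1}=\mathrm N_{i,t}(g\sigma^i)$. So (1) says that $\chi(x,y)=\chi(x',y')$ for all such pairs. Both claims follow. ∎

**Lemma 2.2.**

1. *Products of systems, and pullbacks along $F$-equivariant homomorphisms, are systems.*
2. *A family is a system if its pullback along a surjection with connected kernel is one.*
3. *If $D\subset G$ is closed, connected and $F$-stable, inducing a system from each $D_m\rtimes\Gamma_m$ to $G_m\rtimes\Gamma_m$ gives a system.*

*Proof.* (Compare [Gy, Lemma 3.6].) Part 1 is clear from Lemma 2.1. Part 2 holds because each pair $(F^d,g)$ lifts. In part 3, the induced family takes the value
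$$\sum_{aD\in(G/D)^{\langle x,y\rangle}}\chi(a^{-1}xa,a^{-1}ya)$$
at $(x,y)$. To check this we may assume $x=F^m$. It is then the formula for an induced character, since $(G/D)^{F^m}=G_m/D_m$. The sum is constant on orbits. ∎

**Lemma 2.3.** *Let $G'\to G$ be a central extension of abstract groups with finite kernel $C$. Suppose that $F$ lifts to an automorphism of $G'$ that is trivial on $C$. For a character $\theta$ of $C$, the formula*
$$\lambda_m(g\sigma^i)=\theta\bigl(F^m(g')g'^{-1}\bigr),\qquad g'\text{ a lift of }g,$$
*defines a system of linear characters.*

*Proof.* The group $G'\rtimes\langle F\rangle$ is a central extension of $G\rtimes\langle F\rangle$ by $C$. The commutator of lifts of commuting elements $x,y$ lies in $C$. It is conjugation invariant, alternating and bimultiplicative, hence constant on orbits. At $(F^m,gF^i)$ it equals $F^m(g')g'^{-1}$. ∎

For commutative $G$, the Lang isogeny shows that every character $\theta$ of $G_1$ gives a system $\theta_m=\theta\circ N_m$, trivial on $\Gamma_m$.

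**Lemma 2.4.** *A normalized family $\lambda$ of linear characters that is constant on unipotent orbits is a system.*

*Proof.* The orbit of $(F^m,F)$ contains $(F,1)$, so $\lambda_m(\sigma)=1$. Hence all values of $\lambda$ are $p$-power roots of unity. We claim that
$$\lambda(x^n,y)=\lambda(x,y)^n\qquad(n\ge1).$$
We may assume $x=F^m$. Both sides are homomorphisms in $y\in G_m\rtimes\langle F\rangle$, trivial on $F$ and on elements of $G_m$ of order prime to $p$. So we may take $y=u$ unipotent. Constancy on the orbits of $(x^n,u)$ and $(x,u)$ gives
$$\lambda(x^n,u)=\lambda(x^nu,x^{-n})=\lambda(x^nu,x^{-1})^n=\lambda(x,u)^n,$$
which proves the claim.

Now let $(x,y)$ run over the orbit of $(F^d,g)$. Choose $n$ prime to $p$ with $g^n$ unipotent. Then $(x^n,y^n)$ lies in the unipotent orbit of $(F^{dn},g^n)$. Thus $\lambda(x,y)^{n^2}=\lambda(x^n,y^n)$ is constant, and therefore so is $\lambda(x,y)$. ∎

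## 3. Multiplicative torsors

Fix $\nu\ge1$ and identify $\mathbb Z/p^\nu$ with the $p^\nu$-th roots of unity. In applications $\nu$ is large enough that $p^\nu$ kills the relevant unipotent group. In this section we compute with ordinary algebraic models and morphisms.

Let $Y$ be a smooth, geometrically connected affine variety over a finite field, with a rational base point. Let $\mathcal X(Y)$ be the group of étale $\mathbb Z/p^\nu$-torsors on $Y$ that are trivial over the base point. Let $C(Y)$ be the group of morphisms $Y\to\mathbb W_\nu$ vanishing there. Artin–Schreier–Witt theory gives an exact sequence
$$
0\to C(Y)\xrightarrow{\ \wp\ }C(Y)\to\mathcal X(Y)\to0,
\qquad \wp=\mathrm{Frob}_p-1. \tag{2}
$$
Over each finite extension, the torsor $\wp z=f(y)$ has *trace function* $y\mapsto\operatorname{Tr}f(y)$, where $\operatorname{Tr}$ is the trace to $\mathbb Z/p^\nu$. By Chebotarev's theorem, these functions determine the torsor. The group $\mathcal X(Y)$ is unchanged by perfection. It satisfies Galois descent, since torsors trivialized at the base point have no automorphisms.

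For a connected group $G$, the groups $\mathcal X(G^n)$ form a complex under the usual group-cohomology differential $\delta$. Denote its cohomology by $\mathcal H^n(G)$. The elements of $\mathcal H^1(G)$ are the *multiplicative* torsors, those whose trace functions are all homomorphisms.

*The trace functions of a multiplicative torsor, extended trivially on $\Gamma_m$, form a system.* Indeed, represent the torsor by $f$ and write $f(gg')=f(g)+f(g')+\wp h(g,g')$. By (2), $h$ is a cocycle. Apply Lemma 2.3 to
$$\{(g,z):\wp z=f(g)\},\qquad (g,z)(g',z')=(gg',z+z'+h(g,g')),$$
noting that $F^mz-z=\operatorname{Tr}f(g)$ for $g\in G_m$.

If $A$ is a connected commutative unipotent group and $\theta$ is a character of $A_1$, the Lang isogeny gives a multiplicative torsor $\mathcal L_\theta$ with trace functions $\theta_m$.

**Proposition 3.1.** *Let $B$ be an $F$-stable Borel subgroup of a connected group $G$.*

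1. *For $n\geq 1$, restriction $\mathcal H^n(G)\to\mathcal H^n(B)$ is bijective. Both groups vanish if $G$ is reductive.*
2. *Every class in $\mathcal H^2(G)$ vanishes on some unipotent cover of $G$.*

*Proof.* In positive degrees, $C(G^\bullet)$ computes the Hochschild cohomology $\mathrm H^n(G,\mathbb W_\nu)$ for the trivial action. So (2) gives a long exact sequence
$$
\cdots\xrightarrow{\wp}\mathrm H^n(G,\mathbb W_\nu)\to\mathcal H^n(G)\to\mathrm H^{n+1}(G,\mathbb W_\nu)\xrightarrow{\wp}\cdots. \tag{3}
$$

1\. The variety $G/B$ is the flag variety of the reductive quotient of $G$. By Kempf's theorem, $\mathrm H^j(G/B,\mathcal O)$ is $k$ for $j=0$ and zero otherwise. The spectral sequence for induction then shows that restriction $\mathrm H^n(G,k)\to\mathrm H^n(B,k)$ is bijective. For reductive $G$ these groups vanish when $n>0$. See [CPSK] and [Ja, I.4.5, I.5.12, II.4.5, II.4.11].

These statements descend to $\mathbb F_q$ by flat base change. They pass to $\mathbb W_\nu$ by the sequences
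$$0\to\mathbb W_{\nu-1}\to\mathbb W_\nu\to\mathbb W_1\to0,$$
which split as sequences of varieties. Now use (3) and the five lemma.

2\. Let $M$ be a finite-dimensional rational $G$-module over $\mathbb F_q$, and let $n\ge2$. We first show that each class in $\mathrm H^n(G,M)$ vanishes on a unipotent cover.

For $n=2$, use the extension of $G$ by the vector group $M$ defined by a representing cocycle. For $n>2$, embed $M$ in the acyclic module $I=M\otimes\mathbb F_q[G]$. The class is the connecting image of a class in $\mathrm H^{n-1}(G,I/M)$. That class comes from a finite-dimensional submodule, so induction on $n$ applies.

A composite of unipotent covers is a unipotent cover. By induction on $\nu$, the same statement therefore holds for $\mathrm H^n(G,\mathbb W_\nu)$.

Given a class in $\mathcal H^2(G)$, first kill its image in $\mathrm H^3(G,\mathbb W_\nu)$. By (3) it then comes from $\mathrm H^2(\,\cdot\,,\mathbb W_\nu)$, and a second cover kills it. ∎

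Over a small field, a linear character need not come from a multiplicative torsor. The next result shows that this problem disappears over large fields.

**Proposition 3.2.** *Let $S$ be a connected solvable group. For all large $m$, every homomorphism $\lambda:S_m\to\mathbb Z/p^\nu$ is the trace function of a multiplicative torsor on $S$ over $\mathbb F_{q^m}$. If $\lambda\circ F=\lambda$, the torsor can be taken over $\mathbb F_q$.*

*Proof.* Put $Q=q^m$.

*Step 1. There are $f_1,\dots,f_N\in C(S)$, independent of $m$, such that every $\lambda$ has the form $\operatorname{Tr}\sum a_if_i$ with $a_i\in\mathbb W_\nu(\mathbb F_Q)$.*

Write $S=U\rtimes T$ with $U$ unipotent and $T$ a torus. Since $\lambda(ut)=\lambda(u)$, we may assume $S=U$. We induct on $\dim U$.

Choose a connected normal subgroup $U'$ with $U/U'\cong\mathbb G_a$, and a section of varieties $\iota:\mathbb G_a\to U$ with $\iota(0)=1$, all over $\mathbb F_q$. Let $f_i$ be the functions for $U'$. As $\lambda(u'\iota(t))=\lambda(u')+\lambda(\iota(t))$, it suffices to treat $\varphi=\lambda\circ\iota$. Put $z(t,t')=\iota(t)\iota(t')\iota(t+t')^{-1}\in U'$. Then
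$$
\varphi(t)+\varphi(t')-\varphi(t+t')=\operatorname{Tr}\sum_i a_if_i(z(t,t')). \tag{4}
$$
Each $f_i\circ z$ is a finite linear combination of nonconstant monomials $[t]^a[t']^b$ with $a,b\in\mathbb Z[1/p]_{\ge0}$. Choose a finite set $\Sigma$ of positive integers, containing $1$, such that all the degrees $a+b$ lie in $p^{\mathbb Z}\Sigma$. This set is independent of $m$.

The group $\mathbb F_Q^\times$ acts by scaling on $\mathbb W_\nu(\mathbb F_Q)$-valued functions on $\mathbb F_Q$ and on $\mathbb F_Q^2$. Its order is prime to $p$, so these functions decompose into components of weights $j\in\mathbb Z/(Q-1)$. The right side of (4) has only weights in $p^{\mathbb Z}\Sigma$.

A component of $\varphi$ of any other weight is therefore additive. An additive function takes values in $p^{\nu-1}\mathbb W_\nu(\mathbb F_Q)\cong\mathbb F_Q$ and has the form $\sum c_lt^{p^l}$, so its weights are powers of $p$. Since $1\in\Sigma$, those other components vanish. As $\varphi(0)=0$, we obtain
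$$\varphi(t)=\sum_{j\in\Sigma}\sum_l c_{j,l}[t]^{jp^l}.$$
Choose $\varepsilon$ with $\operatorname{Tr}\varepsilon=1$. Then $\varphi=\operatorname{Tr}(\varepsilon\varphi)=\operatorname{Tr}\sum_{j\in\Sigma}b_j[t]^j$ for suitable $b_j$. This completes Step 1.

*Step 2. Fix $Y$ and $g_1,\dots,g_N\in C(Y)$. For large $m$, if $\operatorname{Tr}\sum a_ig_i$ vanishes on $Y_m$, then the torsor $\wp z=\sum a_ig_i$ is trivial.*

Its total space has $p^\nu|Y_m|$ rational points. These spaces vary in one family of finite type, so the Lang–Weil estimate [LW] is uniform in the $a_i$. For large $m$, the total space must have $p^\nu$ geometric components. The torsor is thus geometrically trivial. It is trivial over the base point, so it is trivial.

*Step 3.* Write $\lambda=\operatorname{Tr}\sum a_if_i$. Step 2, applied to the $\delta f_i$ on $S^2$, shows that the torsor of $\sum a_if_i$ is multiplicative. Its Galois conjugate has trace function $\lambda\circ F^{-1}$. If this equals $\lambda$, then Step 2 for the $f_i$ shows that the torsor is Galois invariant, so it descends. ∎

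## 4. A unitary computation

Let $K/K^+$ be a quadratic extension of finite fields containing $\mathbb F_q$. Let $(M,h)$ be a nondegenerate hermitian $K$-space of dimension $n$. Put
$$
H(M,h)=\{(v,a):a+\bar a=h(v,v)\},\qquad (v,a)(v',a')=(v+v',a+a'+h(v,v')).
$$
We use one result on Weil representations.

**Gérardin's theorem** ([Gé]; see [IT, Lemma 3.1]). *In any characteristic, an irreducible representation of $H(M,h)$ with nontrivial central character extends to $H(M,h)\rtimes\mathrm U(M,h)$, with trace*
$$(-1)^n(-|K^+|)^{\dim_K\ker(g-1)}\qquad(g\in\mathrm U(M,h)).$$

Identify $k$ with $p^{r-1}\mathbb W_r(k)$ by $a\mapsto p^{r-1}[a]$. Choose $\zeta\in K\setminus K^+$, and put
$$V=M\otimes_{\mathbb F_q}k,\qquad\beta=\operatorname{Tr}_{K/\mathbb F_q}(\zeta h).$$
Then $H=H_\beta$ is a Heisenberg group with pairing $\operatorname{Tr}_{K/\mathbb F_q}((\zeta-\bar\zeta)h)$. Let $\mathbf U$ be the connected reductive group of $K\otimes k$-linear isometries of $V$. The key point is that the Frobenius $F=1\otimes\mathrm{Frob}_q$ of $V$ is $K$-linear.

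**Lemma 4.1.** *There is a family $\xi$ on $H_\beta\rtimes\mathbf U$, extending the $\eta_m$, such that for pairs in $\mathbf U\rtimes\langle F\rangle$,*
$$
\xi(x,y)=(-1)^{n\gcd(\deg x,\deg y)}\,(-|K^+|)^{\dim_KV^{\langle x,y\rangle}}. \tag{5}
$$
*In particular $\xi|_{\mathbf U}$ is a nowhere vanishing system. If $n=1$, then $\xi$ becomes normalized after multiplication by a system of linear characters of $\mathbf U$.*

*Proof.* The $K$-space $V_m=M\otimes\mathbb F_{q^m}$ has dimension $nm$. It carries the nondegenerate hermitian form $h_m=(1\otimes\operatorname{Tr}_{\mathbb F_{q^m}/\mathbb F_q})\circ h$, and $\mathbf U_m\rtimes\Gamma_m$ acts on it by isometries. The map
$$H(V_m,h_m)\to H_m/\ker\psi_m,\qquad(v,a)\mapsto\bigl(v,\psi(\operatorname{Tr}_{K/\mathbb F_q}(\zeta a))\bigr)$$
is an equivariant homomorphism. It is nontrivial on the centre and surjective modulo centres. So Gérardin's operators for $\mathrm U(V_m,h_m)$ extend $\eta_m$ to $(H_m\rtimes\mathbf U_m)\rtimes\Gamma_m$.

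Let $\xi_m$ be this extension, twisted by $\sigma\mapsto(-1)^{n(m-1)}$. Formula (5) holds for $x=F^m$ because
$$m+(m-1)i\equiv\gcd(m,i)\pmod 2.$$
It holds in general by conjugation. Its right side depends only on $\langle x,y\rangle$, so it is constant on orbits.

Let $n=1$. The algebra $K^+\otimes\mathbb F_{q^m}$ is a product of fields of order $Q=|K^+|^e$, permuted transitively by $F$. Accordingly, $V_m$ is a sum of $K$-spaces of dimension $e$, and $\mathbf U_m$ is a product of cyclic groups of order $Q-(-1)^e$. Each factor acts freely on the nonzero vectors of its summand. By (5), $\xi_m|_{\mathbf U_m}$ is the outer product of the characters $\mathrm{reg}+(-1)^e\cdot1$ of these factors.

If $p=2$, the factors have odd order and the determinant is trivial. If $p$ is odd, the determinant is the product of the quadratic characters of the factors. This is the unique $F$-invariant character of order two of $\mathbf U_m$. It therefore equals $\epsilon\circ N_m$, where $\epsilon$ is the quadratic character of $\mathbf U_1$. Since $\xi_m$ has odd degree, twisting by this system normalizes $\xi$. ∎

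## 5. Solvable groups

**Proposition 5.1.** *Let $S$ be a connected solvable group with Heisenberg subgroup $H$. There exist*

* *an extension $1\to A\to E\to S/H\to1$ of connected groups, with $A$ commutative unipotent,*
* *a character $\theta$ of $A_1$, with every $\theta_m$ invariant under $E_m$, and*
* *a normalized Weil system $\omega$ on $\widehat S=S\times_{S/H}E$,*

*such that $1\times A_m$ acts in $\omega_m$ by the scalar $\theta_m^{-1}$.*

Here $H=H\times1$ is the Heisenberg subgroup of $\widehat S$. Note that $\widehat S/H=E$ and $\widehat S/(1\times A)=S$.

*Proof.* Call a submodule *stable* if it is stable under both $S$ and $F$.

**Step 1: $V$ has a stable submodule $L=L^\perp$.**

Let $A\subset H$ be the preimage of $L$. It is connected, commutative and normal in $S$. Extend $\psi$ to a character $\theta$ of $A_1$. Then $\eta_m=\operatorname{Ind}_{A_m}^{H_m}\theta_m$, and $H_m/A_m$ permutes the extensions of $\psi_m$ to $A_m$ simply transitively.

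As in the theory of character sheaves on unipotent groups [BD], we take the stabilizer of $\mathcal L_\theta$. An element $g\in S_m$ commutes with the surjective norm $A_{mn}\to A_m$. Hence it fixes $\theta_m$ if and only if it fixes $\theta_{mn}$. So
$$E=\bigcup_m\operatorname{Stab}_{S_m}(\theta_m)$$
is an $F$-stable subgroup with $E_m=\operatorname{Stab}_{S_m}(\theta_m)$. Simple transitivity gives $EH=S$ and $E\cap H=A$.

To see that $E$ is closed, pull $\mathcal L_\theta$ back along the commutator map $S\times A\to A$. By Chebotarev's theorem, $g\in E$ if and only if the torsor on $\{g\}\times A$ is trivial, that is, has $p^\nu$ geometric components. This condition is constructible [EGA, 9.7.9], and a constructible subgroup is closed. Since $A$ and $E/A\cong S/H$ are connected, so is $E$.

Consider the connected subgroup
$$D=\{(ae,e):a\in A,\ e\in E\}\subset\widehat S.$$
The pullback of $\mathcal L_\theta$ by $(ae,e)\mapsto a$ is multiplicative, because $\theta_m$ is $E_m$-invariant. It gives a system on $D$. Let $\omega$ be the induced system on $\widehat S$. We have $\widehat S=HD$ and $H\cap D=A\times1$, so $\omega_m|_{H_m}=\eta_m$. The normal subgroup $1\times A_m\subset D_m$ acts by $\theta_m^{-1}$.

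It remains to normalize. Up to a $p$-power root of unity, $\det\omega_m(he,e)$ is the sign of the permutation $v\mapsto\bar h+ev$ of $(V/L)_m$, for $h\in H_m$ and $e\in E_m$. For $p=2$ there is nothing to do.

For odd $p$, translations are even permutations. The sign of $e$ is the product of its signs on the successive quotients of the $p$-adic filtration of $(V/L)_m$. The sign of $g\in\mathrm{GL}_n(\mathbb F_{q^m})$ on $\mathbb F_{q^m}^n$ is $\epsilon_m(\det g)$, where $\epsilon_m=\epsilon_1\circ N_m$ is the quadratic character. Thus the sign is $\epsilon_m(\Delta(e))$, where $\Delta:S/H\to k^\times$ is the determinant on the associated graded space of $V/L$. Twisting by the system $\epsilon_m\circ\Delta$ normalizes $\omega$.

**Step 2: the anisotropic part of $V$.**

This analysis follows those in [Gé] and [HW, §8]. Choose a maximal stable isotropic submodule $I$, and put $V^\flat=I^\perp/I$. This module has no nonzero stable isotropic submodule.

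We have $pV^\flat=0$, since otherwise the last nonzero $p^jV^\flat$ would be isotropic. Let $U$ be the unipotent radical of $S$. The radical of the pairing on $(V^\flat)^U$ is stable and isotropic, so it is zero. The orthogonal complement of $(V^\flat)^U$ then has no nonzero $U$-fixed vector, so it is zero. Thus $U$ acts trivially on $V^\flat$.

The torus $S/U$ spans a commutative semisimple subalgebra of $\operatorname{End}_k(V^\flat)$, stable under $F$ and under adjoints. Its $F$-fixed part is a product of finite fields $K$, and $V^\flat$ decomposes accordingly into stable summands.

The adjoint involution preserves each factor $K$, since otherwise the corresponding summand would be isotropic. So the decomposition is orthogonal. Suppose the involution were trivial on $K$. Then the torus would act on that summand by elements of square $1$, hence trivially, as it is divisible. Any rational line in the summand would be stable and isotropic, a contradiction.

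The pairing on the rational points of a summand is therefore the trace of a skew-hermitian form over $K$. Such a form has an isotropic line if its dimension is at least two. So each summand is $K\otimes_{\mathbb F_q}k$, with pairing $\operatorname{Tr}(\gamma\bar vw)$, where $\bar\gamma=-\gamma\ne0$.

For each summand choose $\zeta$ with $\zeta-\bar\zeta=-\gamma$, and apply Lemma 4.1 with $n=1$. Take the central product $H^\flat$ of the resulting Heisenberg groups, with $H^\flat=Z$ if $V^\flat=0$. It is a Heisenberg group over $(V^\flat,-\langle\ ,\ \rangle)$, on which $S$ acts through $S/U$. Lemma 4.1 gives a normalized family $\xi$ on $H^\flat\rtimes(S/U)$ extending the Heisenberg characters of $H^\flat$. Its restriction to $S/U$ is a nowhere vanishing system.

**Step 3: adding and cancelling $H^\flat$.**

The group
$$S^+=(H^\flat\rtimes S)/\{(z,z^{-1}):z\in Z\}$$
has the Heisenberg subgroup $H^+=H^\flat H$, with $S^+/H^+=S/H$. The stable submodule
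$$\{(w\bmod I,\,w):w\in I^\perp\}\subset V^\flat\oplus V$$
is its own orthogonal complement. Step 1 gives $A$, $E$, $\theta$ and a normalized Weil system on $S^+\times_{S/H}E$. Let $\omega^+$ be its pullback to $H^\flat\rtimes\widehat S$, and pull $\xi$ back to the same group.

The representation $\xi_m$ is irreducible on $H^\flat_m$, and $\omega_m^+$ is a multiple of it there. Hence
$$\omega_m^+\cong\xi_m\otimes\omega_m,\qquad\omega_m=\operatorname{Hom}_{H_m^\flat}(\xi_m,\omega_m^+),$$
where $\omega_m$ is a representation of $\widehat S_m\rtimes\Gamma_m$.

As $H_m\times A_m$ acts trivially in $\xi_m$, it acts in $\omega_m$ by $\eta_m\boxtimes\theta_m^{-1}$. All degrees are powers of $p$, so $\omega$ is normalized. On pairs for $\widehat S$ we have $\omega(x,y)=\omega^+(x,y)/\xi(x,y)$, which is constant on orbits. ∎

## 6. From a Borel subgroup to the whole group

Return to a general $G$ with Heisenberg subgroup $H$. Fix an $F$-stable Borel subgroup $B$, with unipotent radical $U\supset H$.

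**Proposition 6.1.** *Let $\chi$ be a normalized family on $G$ extending the $\eta_m$. If $\chi|_U$ is a system, then so is $\chi$.*

*Proof.* By Sylow's theorem, every unipotent orbit is conjugate to the orbit of some $(F^d,u)$ with $u\in U_d$. So $\chi$ is constant on unipotent orbits.

Consider the orbit of $(F^d,g)$, and let $g=su$ be the Jordan decomposition. The element $g$ lies in a Borel subgroup over $k$, and centralizers of semisimple elements in connected solvable groups are connected [Bo, 10.6, 11.10]. Hence both $s$ and $u$ lie in $C=C_G(s)^\circ$.

By Sylow's theorem, $u$ lies in an $F^d$-stable Borel subgroup $B'$ of $C$. The central element $s$ of $C$ lies in $B'$ too. So $S=HB'$ is a connected solvable $F^d$-stable subgroup containing $g$. Replace $\mathbb F_q$ by $\mathbb F_{q^d}$. It now suffices to prove that $\chi|_S$ is a system.

Take $\widehat S$ and $\omega$ from Proposition 5.1. On $\widehat S$ we have $\chi=\omega\lambda$, where $\lambda$ is a family of linear characters inflated from $\widehat S/H$. It is normalized because $\chi$ and $\omega$ are.

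Let $v\in\widehat S_e$ be unipotent, for some $e\ge 1$. Choose $h\in H_e$ with $\omega_e(hv)\ne0$. On the unipotent orbit of $(F^e,hv)$, both $\chi$ and $\omega$ are constant and nonzero, so $\lambda$ is constant. Since $\lambda$ factors through $\widehat S/H$, it is also constant on the orbit of $(F^e,v)$.

By Lemma 2.4, $\lambda$ is a system. By Lemma 2.2, so is $\chi|_S$. ∎

**Proposition 6.2.** *For every Weil system $\pi$ on $B$, there is a normalized Weil system $\chi$ on $G$ with $\chi|_U=\pi|_U$.*

*Proof.* Call $m$ *good* if $\pi_m|_{U_m}$ extends to $G_m$. For good $m$ it has a normalized extension. This extension is unique, because a linear character of $p$-power order that is trivial on $U_m$ is trivial. It is therefore $\sigma$-invariant and extends to $G_m\rtimes\Gamma_m$. Twisting by a character of $\Gamma_m$, we obtain a character $\chi_m$ that agrees with $\pi_m$ on $U_m\rtimes\Gamma_m$. By Proposition 6.1, it remains to show that every $m$ is good.

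Since $\eta_m$ extends to $U_m$, it has some extension $\rho_m$ to $G_m$. The characters $\pi_m$ and $\rho_m$ differ on $B_m$ by a linear character trivial on $H_m$. Let $\lambda_m$ be its $p$-part, so that $\pi_m=\rho_m\lambda_m$ on $U_m$.

For large $m$, Proposition 3.2 shows that $\lambda_m$ comes from a multiplicative torsor on $B$ over $\mathbb F_{q^m}$. By Proposition 3.1(1) over that field, the torsor extends to $G$. So $\lambda_m$ extends to $G_m$, and $m$ is good.

Now let $d$ be arbitrary. Choose $n\equiv1\pmod{|U_d|}$ so large that $dn$ is good. For $u\in U_d$, the orbit of $(F^d,u)$ contains $(F^{dn}u^{n-1},F^du)=(F^{dn},uF^d)$. Thus
$$\pi_d(u)=\pi_{dn}(u\sigma^d)=\chi_{dn}(u\sigma^d).$$
As $G_d$ centralizes $\sigma^d$, the character $\pi_d$ takes equal values on $G_d$-conjugate elements of $U_d$.

The same holds for $\lambda_d$. Indeed, let $g\in G_d$ and $u,gug^{-1}\in U_d$. Choose $h\in H_d$ with $\rho_d(hu)\neq0$. Comparing $\pi_d=\rho_d\lambda_d$ at $hu$ and at $ghug^{-1}$ gives $\lambda_d(u)=\lambda_d(gug^{-1})$.

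By the focal subgroup theorem, a linear character of a Sylow subgroup with this property extends to the whole group. So $d$ is good. ∎

## 7. Proofs of the main results

Apply Proposition 5.1 to $B$, obtaining $A$, $E$, $\theta$ and $\omega$. Let $p^\nu$ kill the unipotent radical of the solvable group $E$. We use the following observation.

> $(*)$ If a multiplicative torsor $\mu$ on $E$ restricts to $\mathcal L_\theta$ on $A$, then $1\times A_m$ acts trivially in $\omega_m\mu_m$. So $\omega\mu$ descends to a Weil system on $B$, and Proposition 6.2 gives a normalized Weil system on $G$.

**Proof of Theorem A.** Necessity is clear. An extension of $\eta_m$ to $G_m\rtimes\Gamma_m$ restricts to a $\sigma$-invariant character of $G_m$, whose normalization is again $\sigma$-invariant. So it suffices to prove the second assertion.

Choose $m_0$ as in Proposition 3.2 for $E$. Let $m\ge m_0$, and let $\rho$ be a normalized $\sigma$-invariant extension of $\eta_m$ to $G_m$. On $\widehat B_m$ we have $\rho=\omega_m\lambda$, where $\lambda$ is a $\sigma$-invariant linear character of $E_m$ of $p$-power order. Since $1\times A_m$ acts trivially in $\rho$, we have $\lambda|_{A_m}=\theta_m$.

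By Proposition 3.2, $\lambda=\mu_m$ for a multiplicative torsor $\mu$ over $\mathbb F_q$. On the commutative group $A$, identity (1) gives $\mu_n=\mu_1\circ N_n$ for all $n$. As $N_m$ is surjective, $\mu_1|_{A_1}=\theta$. Hence $\mu|_A=\mathcal L_\theta$.

By $(*)$ we obtain a normalized Weil system $\chi$ with $\chi_m=\rho$ on $U_m$. Both characters are normalized, so they agree on $G_m$. ∎

**Proof of Theorem C.** Put $\overline G=G/H$ and $\overline B=B/H$. The map $E\to\overline B$ is a torsor under a split unipotent group over an affine base. It therefore has a section of varieties $\iota$, and we may assume $\iota(1)=1$.

Let $f\in\mathcal X(E)$ and $c\in\mathcal X(\overline B{}^2)$ be the pullbacks of $\mathcal L_\theta$ along
$$e\mapsto e\,\iota(\bar e)^{-1},\qquad(b,b')\mapsto\iota(b)\iota(b')\iota(bb')^{-1}.$$
Since $\theta_m$ is $E_m$-invariant, their trace functions satisfy
$$f_m(ee')=f_m(e)+f_m(e')+c_m(\bar e,\bar e').$$
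Thus $\delta f$ is the pullback of $-c$. As each $E_m\to\overline B_m$ is surjective, $c$ is a cocycle.

By Proposition 3.1, the class of $c$ comes from a class in $\mathcal H^2(\overline G)$, which vanishes on a unipotent cover $\overline G{}'$. Let $\overline B{}'\subset\overline G{}'$ be the preimage of $\overline B$. On it we have $c=\delta f'$ for some $f'\in\mathcal X(\overline B{}')$. Then $f+f'$ is a multiplicative torsor on $E'=E\times_{\overline B}\overline B{}'$ that restricts to $\mathcal L_\theta$ on $A\times 1$.

The group $B\times_{\overline B}\overline B{}'$ is a Borel subgroup of $G\times_{\overline G}\overline G{}'$. The data $A,E',\theta$ and the pullback of $\omega$ satisfy Proposition 5.1 for it. Now apply $(*)$. ∎

**Proof of Theorem B(a).** By Proposition 3.1(1), $\mathcal H^2(\overline G)=0$. So we may take $\overline G{}'=\overline G$ in the preceding proof. This gives existence.

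Two normalized Weil systems differ by linear characters $\lambda_m$ of $\overline G_m\rtimes\Gamma_m$, of $p$-power order on $\overline G_m$. Both systems take the value $\eta_1(1)\neq0$ at $\sigma$, so $\lambda_m(\sigma)=1$. For large $m$, Propositions 3.2 and 3.1(1) show that $\lambda_m$ is trivial on $\overline B_m$, hence trivial.

So the two systems agree for all large $m$. Every orbit contains pairs $(x,y)$ with $\deg x$ arbitrarily large, so they agree everywhere. ∎

**Proof of Theorem B(b).** Write $B=H_\beta\rtimes S$, where $S$ is a Borel subgroup of $J$. Let $T$ be the quotient of $S$ by its unipotent radical.

Define $P\in\operatorname{End}(V)$ by $\beta(v,w)=\langle Pv,w\rangle$. It commutes with $J$ and $F$, and its adjoint is $1-P$. So orthogonal complements of $P$-stable submodules are $P$-stable.

Let $I$ be maximal among the isotropic submodules stable under $S$, $F$ and $P$. Then $\beta(I,I^\perp)=\beta(I^\perp,I)=0$, so $\beta$ induces a form $\beta^\flat$ on $V^\flat=I^\perp/I$.

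In Step 2 of Proposition 5.1 we showed that $p$ kills $V^\flat$ and that the unipotent radical acts trivially. The same argument applies here, because all the submodules used in it are $P$-stable. We therefore have a homomorphism
$$(I^\perp\times Z)\rtimes S\longrightarrow H_{\beta^\flat}\rtimes T.$$
The target has a Weil system by part (a). Pull it back and induce to $B$. The resulting system has central character $\psi_m$ and degree
$$|(V/I^\perp)_m|\cdot|V^\flat_m|^{1/2}=|V_m|^{1/2}.$$
So it is a Weil system on $B$. Apply Proposition 6.2. ∎

**Proof of Corollary D.** Take $r=1$ and $K=\mathbb F_{q^2}$ in §4. The map $(v,a)\mapsto(v,\operatorname{Tr}_{K/\mathbb F_q}(\zeta a))$ identifies the algebraic unitary Heisenberg group $\mathbf H$ of [IT] with $H_\beta$.

Let $\xi$ be the family satisfying (5), and let $\chi$ be the system of Theorem B(a). Then $\xi=\chi\lambda$ for a family $\lambda$ of linear characters of $\mathbf U$. On $\mathbf U$, both $\xi$ and $\chi$ are nowhere vanishing systems. Hence $\lambda$ is a system, and so $\xi$ is a system on all of $\mathbf{HU}$.

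For odd $m$, $V_m$ is the natural module $\mathbb F_{q^{2m}}^n$. For even $m$, it is the sum of $\mathbb F_{q^m}^n$ and its dual. In both cases $\dim_KV_m^g=m\dim\ker(g-1)$, and (5) gives the stated values. ∎

## 8. Further applications

**Classical groups over finite local rings.** Let $R=\mathcal O/\mathfrak p^l$, where $\mathcal O$ is the ring of integers of a nonarchimedean local field with residue field $\mathbb F_q$. Choose $r$ with $p^rR=0$, and a $\mathbb W(\mathbb F_q)$-linear map $\tau:R\to\mathbb W_r(\mathbb F_q)$ that is nonzero on the minimal ideal. Theorem B(b) applies to the Greenberg transforms of:

* $\mathrm{Sp}_{2n}$ over $R$, for odd $p$, with $\beta=\frac12\tau\circ\Omega$ and $\Omega$ the symplectic form;
* the unitary group of a unimodular hermitian form $h$ over the unramified quadratic extension $R'/R$, for every $p$, with $\beta=\tau\circ\operatorname{Tr}_{R'/R}(\zeta h)$ and $\zeta-\bar\zeta$ a unit.

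So the Heisenberg–Weil representations of these groups, over all unramified extensions of $R$, can be chosen to satisfy (1). The settings of [HW] and [IT] have $l=1$.

**The symplectic group in characteristic two.** Let $p=r=2$ and $n\geq 1$. Let $b$ be a bilinear form on $\mathbb W_2(k)^{2n}$, defined over $\mathbb Z/4$, such that $b(v,w)-b(w,v)$ is the standard symplectic form. Put $V=k^{2n}$ and $\beta=2b$. As in [GH, GL], the connected group $J=\mathrm{Sp}_{2n}(\mathbb W_2(k))$ acts on $H=H_\beta$ by
$$g(v,z)=\bigl(gv,\ z+b(g\tilde v,g\tilde v)-b(\tilde v,\tilde v)\bigr),$$
where $\tilde v$ is any lift of $v$.

Here $\eta_m$ does not extend to $H_m\rtimes J_m$ for any $m$. Indeed, the kernel of $J_m\to\mathrm{Sp}_{2n}(\mathbb F_{q^m})$ is abelian. It acts by the maps $(v,z)\mapsto(v,z+2[\ell(v)^2])$, where $\ell$ runs over all linear forms on $V_m$. These induce all inner automorphisms of $H_m/\ker\psi_m$. In an extension of $\eta_m$, the Heisenberg operators would therefore be proportional to commuting operators, which is impossible.

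Theorem C nevertheless gives a single unipotent cover $J'\to J$ such that the projective Weil representations of all the groups $\mathrm{Sp}_{2n}(\mathbb W_2(\mathbb F_{q^m}))$ lift to representations of $J'_m\rtimes\Gamma_m$ satisfying (1). The cover is not claimed to be canonical.
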